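\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\p}{\partial}
\newcommand{\ha}{\tfrac12}
\newcommand{\vev}[1]{\langle #1\rangle}
\newcommand{\cD}{{\cal D}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cP}{{\cal P}}
\newcommand{\Lg}{L^{\rm gh}}
\newcommand{\LH}{L^{\cal H}}

\begin{document}
\title{Loop Variables and the BRST Formalism at All Mass Levels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The free loop variable equations of the bosonic string are compared with
BRST string field theory at all mass levels. A change of variables brings
them to Labastida's form. It also gives in closed form the constraints
that remove the first mode of the extra coordinate, which were known only
up to level five. The equations as they stand turn out to miss the scalar
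at level four of the open string. We modify their trace term, keeping the
fields, the gauge law $k(t)\to\la(t)k(t)$ and the equations up to level
three. In 26 dimensions the modified theory is proved to be equivalent,
off shell and at every level, to the free BRST theory. The field
redefinition is explicit and contains no derivatives. With additional
auxiliary fields the result extends to all massive levels of the closed
string.
\end{abstract}
\newpage

\section{Introduction}

The gauge symmetry of string field theory \cite{SZ,EW} has a simple
description on the world sheet and a complicated one in space time. In
Sathiapalan's loop variable approach \cite{S89,S93} it becomes a rescaling
$k(t)\to\la(t)k(t)$ of a generalized momentum, and the free equations are
those of massless fields in $D+1$ dimensions, reduced to $D$ dimensions.
One would like to know whether the two formalisms describe the same
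theory.

In \cite{S93} the first massive level of the open string was worked out.
The BRST field content appeared after imposing constraints that eliminate
$q_1$, the first mode of the extra momentum. The closed string was treated
at the massless level. That paper asked for a proof of equivalence at all
levels in 26 dimensions, and for a field redefinition that acts on the
whole string field.

Since then the first two massive levels have been matched with the old
covariant formalism \cite{S06}. The constraints, now called Q-rules, have
been found up to level five by solving overdetermined linear systems
\cite{S12}. The review \cite{S15} gives no construction of them for
general level, and lists equivalence with the BRST theory as unchecked. A
related question arises in higher spin theory. The tensionless BRST charge
\cite{TL} gives massive equations on dimensional reduction, and their
connection with the massive string was posed as an open problem in
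\cite{BBPT}.

We obtain the following results for the free theory.
\begin{enumerate}
\item Q-rules exist at every level and are generated by a single
derivation, eq.~(\ref{Dk}).
\item The equations of \cite{S93} propagate only traceless tensors. They
miss the scalar at level four of the open string, and no truncation can
supply it.
\item A change in the trace term, which takes effect from level four,
repairs this. For $D=26$ the resulting system
(\ref{new})--(\ref{newgauge}) is equivalent off shell to the BRST theory
at every massive level. The map (\ref{U}) contains no derivatives and
identifies fields, gauge transformations, equations and actions.
\item The same map works at all massive levels of the closed string.
\end{enumerate}

Several of our tools are borrowed. The elimination of auxiliary fields by
the $sp(2)$ symmetry of the ghosts is due to Siegel and Zwiebach
\cite{SZ}; see also \cite{AK}. So is the idea that part of the BRST charge
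is a light cone rotation generator with one index in a ghost direction
\cite{SZ2}. The description of massive physical states as transverse
Virasoro primaries is standard \cite{GT}, as is the light cone grading of
the BRST charge \cite{KO}. That grading has been used to map covariant
string fields to light cone ones in \cite{EM}. Here we apply it to two
auxiliary directions, so that 26-dimensional Lorentz invariance stays
manifest and the momentum stays off shell.

In Sec.~2 we introduce the change of variables. Sec.~3 contains the
Q-rules and the spectrum of the original equations. In Sec.~4 we construct
the modified equations, and in Sec.~5 we prove their equivalence with the
BRST theory. Sec.~6 deals with the closed string.

\section{Loop Variables}

In this section we put the equations of \cite{S93} in a form that can be
solved at any level. The index $M=(\mu,\theta)$ takes $D+1$ values and the
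metric is mostly plus. With $s=1/t$ we write
\begin{equation}
k^M(s)=\sum_{n\ge0}k_n^Ms^n,\qquad k^\theta(s)=q(s),\qquad
k_0^M=(p^\mu,q_0).
\end{equation}
Mode sums run over positive integers unless indicated otherwise. The
fields at level $N$ are the moments $\vev{f}=\int[dk_n]\,\Phi[k]f$, where
$f$ is a polynomial of level $N$ in the $k_n$, $n\ge1$. The gauge
parameters are the moments $\vev{\la_nf}$ of total level $N$, with
$\la(s)=1+\sum\la_ns^n$. Levels 0 and 1 give the Klein--Gordon and Maxwell
equations in both formalisms, so we take $N\ge2$ and $q_0\ne0$.

The loop variable, with its dependence on the Liouville mode, is
\cite{S93,S15}
\begin{equation}
\exp\Big[i\sum_{n\ge0}k_n\!\cdot\!Y_n+k_0^2\sigma
+\sum k_n\!\cdot\!k_0\,\p_n\sigma
+\ha\sum k_m\!\cdot\!k_n(\p_m\p_n-\p_{m+n})\sigma\Big],
\end{equation}
where $\p_n=\p/\p x_n$ and $\p_nY_m=Y_{m+n}$. On $e^{i\sum k\cdot Y}$ the
derivative $\p_n$ acts as
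$\delta_n=\sum_{m\ge n}k_{m-n}\cdot\p/\p k_m$, which generates the
multiplication of $k(s)$ by $e^{ys^n}$. Varying at $\sigma=0$ and
integrating by parts gives $\vev{Ef}=0$ for all $f$, where
\begin{equation}\label{E}
Ef=k_0^2f-\sum k_n\!\cdot\!k_0\,\delta_nf
+\ha\sum k_m\!\cdot\!k_n\,(\delta_m\delta_n+\delta_{m+n})f .
\end{equation}
The choices $f=k_1^Mk_1^{M'}$ and $f=k_2^M$ give the level two equations
of \cite{S93}.

Define new variables by
\begin{equation}\label{v}
v^M(s)=\sum v_n^Ms^n=\frac{q_0}{q(s)}\,\big(k^M(s)-k_0^M\big).
\end{equation}
Thus $v_1=k_1$ and $v_2=k_2-q_1k_1/q_0$. In general $v_n-k_n$ is a
polynomial in the lower modes. The change is therefore invertible,
preserves the level and does not involve $p^\mu$. For any series
$\rho(s)=\sum\rho_ns^n$ we have, exactly,
\begin{equation}\label{shift}
k\to\frac{k}{1+\rho}\qquad\Longrightarrow\qquad
v\to v-k_0\,\frac{q_0\,\rho}{q}.
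\end{equation}
In particular an infinitesimal gauge transformation is a shift,
\begin{equation}\label{eps}
\delta v_n^M=k_0^M\epsilon_n,\qquad
\epsilon(s)=\frac{q_0}{q(s)}\,\big(\la(s)-1\big).
\end{equation}

To transform $E$, use $(1+\rho)^{-1}=\exp(-\rho+\ha\rho^2-\dots)$ to
expand
\begin{equation}
f\Big(\frac{k}{1+\rho}\Big)=f-\sum\rho_n\delta_nf
+\ha\sum\rho_m\rho_n(\delta_m\delta_n+\delta_{m+n})f+O(\rho^3).
\end{equation}
Hence $Ef$ is obtained from the first three orders by the replacements
$1\to k_0^2$, $\rho_n\to k_n\cdot k_0$ and
$\rho_m\rho_n\to k_m\cdot k_n$. Now compute the same expansion from
(\ref{shift}). Replacing $\rho_n$ by $k_n$ turns $q_0\rho/q$ into $v$, so
\begin{equation}\label{Ev}
Ef=k_0^2f-\sum (k_0\!\cdot\!v_n)\,k_0\!\cdot\!\frac{\p f}{\p v_n}
+\ha\sum (v_m\!\cdot\!v_n)\Big(k_0\!\cdot\!\frac{\p}{\p v_m}\Big)
\Big(k_0\!\cdot\!\frac{\p}{\p v_n}\Big)f .
\end{equation}

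It is convenient to collect the moments in Fock states. Let
$[\al_m^M,\al_n^{M'}]=m\delta_{m+n}\eta^{MM'}$ and put
\begin{equation}
\Phi=\big\langle e^{\sum v_n\cdot\al_{-n}/n}\big\rangle|0\rangle,\qquad
\Lambda_m=\big\langle\epsilon_m\,
e^{\sum v_n\cdot\al_{-n}/n}\big\rangle|0\rangle,
\end{equation}
keeping total level $N$. Write $\ell_n=k_0\cdot\al_n$ for $n\ne0$, and
$g_n=\ell_{-n}/n$ for $n>0$. The equations and gauge transformations are
then
\begin{gather}
E\Phi\equiv k_0^2\Phi-\sum g_n\ell_n\Phi
+\ha\sum g_mg_n\,\al_m\!\cdot\!\al_n\Phi=0,\label{Lab}\\
\delta\Phi=\sum g_n\Lambda_n.\label{gauge}
\end{gather}
These are Labastida's equations for mixed symmetry fields \cite{Lab}. From
$[\ell_m,g_n]=k_0^2\delta_{mn}$ and
$[\al_l\cdot\al_m,g_n]=\delta_{ln}\ell_m+\delta_{mn}\ell_l$ one gets the
familiar identity
\begin{equation}\label{var}
E\,\delta\Phi=\ha\sum g_lg_mg_n\,\al_l\!\cdot\!\al_m\Lambda_n ,
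\end{equation}
which is why the gauge parameters need a trace condition.

\section{Truncation and Spectrum}

We first construct the Q-rules. Define Virasoro operators that contain no
momentum,
\begin{equation}
L_n=\ha\sum_{j\in\mathbb Z\setminus\{0,n\}}:\al_{n-j}\cdot\al_j:\,.
\end{equation}
Since $[L_1,g_1]=0$ and $[L_1,g_{n+1}]=ng_n$, we have
$L_1\delta\Phi=\sum g_n(L_1\Lambda_n+n\Lambda_{n+1})$. The constraints
\begin{equation}\label{Q}
L_1\Phi=0,\qquad L_1\Lambda_n+n\Lambda_{n+1}=0
\end{equation}
are therefore compatible with (\ref{gauge}). In terms of moments they say
$\vev{\cD f}=0$, where $\cD$ is the derivation with $\cD v_n=nv_{n+1}$ and
$\cD\epsilon_n=n\epsilon_{n+1}$.

To return to the original variables, put
$w=q/q_0=(1-v^\theta/q_0)^{-1}$, so that $k-k_0=wv$ and
$\la-1=w\epsilon$. From $\cD v=v'-v/s$ we get $\cD w=w'-w(w-1)/s$, and
then $\cD(wv)=(wv)'-w\,(wv)/s$. In modes this is
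\begin{equation}\label{Dk}
\cD k_n^M=nk_{n+1}^M-\frac1{q_0}\sum_{j=1}^nq_j\,k^M_{n+1-j},
\end{equation}
and the same formula holds with $\la$ in place of $k^M$. It has the same
form for $M=\theta$ as for $M=\mu$, so the rules commute with dimensional
reduction, as was required in \cite{S12}.

These rules eliminate $q_1$ and impose nothing more. For a monomial $f$ of
level $N-1\ge1$, eq.~(\ref{Dk}) gives
\begin{equation}
\cD f=-\frac{\nu_f}{q_0}\,q_1f
+(\text{terms with no more factors of $q_1$ than $f$}),
\end{equation}
where $\nu_f>0$ is the number of factors in $f$, with each $q_n$, $n\ge2$,
counted twice. The relations are thus triangular in the power of $q_1$.
They express each moment containing $q_1$ uniquely through moments without
it, and the latter remain independent. The first few, with the brackets
understood, are
\begin{equation}
\begin{gathered}
q_1k_1^M=q_0k_2^M,\qquad
2q_1k_1^Mk_1^{M'}=q_0(k_2^Mk_1^{M'}+k_1^Mk_2^{M'}),\\
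q_1k_2^M=2q_0k_3^M-q_2k_1^M .
\end{gathered}
\end{equation}
These agree with the rules at levels two and three in \cite{S93,S12}.

We turn to the spectrum of (\ref{Lab}). Two solutions are identified when
their difference has the form (\ref{gauge}). (A narrower class of gauge
parameters would only leave extra solutions of that pure gauge form.)
Choose a null vector $u$ with $u\cdot k_0=1$. Every state can be written
as $\Phi'+\sum g_n\Lambda_n$, with a unique $\Phi'$ built from the
oscillators $e\cdot\al_{-n}$, $e\cdot u=0$. By (\ref{var}) the second term
contributes to $E\Phi$ only at third and higher order in the $g_n$. The
orders zero, one and two of $E\Phi=0$ therefore give
\begin{equation}\label{spec}
k_0^2\Phi'=0,\qquad \ell_n\Phi'=0,\qquad
\al_m\!\cdot\!\al_n\Phi'=0\quad\text{for all }m,n>0 .
\end{equation}
Conversely, every such $\Phi'$ is a solution. On shell we may take
$u=(-p,q_0)/2q_0^2$. Then $\Phi'$ is built from the $D-1$ space time
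oscillators orthogonal to $p$, and all its traces vanish.

Such a state of positive level cannot be a scalar of the little group
$O(D-1)$. Indeed, every scalar is a polynomial in the transverse products
$\al_{-m}\cdot\al_{-n}$. It is therefore orthogonal to all traceless
states, and the transverse Fock space is positive definite.

The open string does have such scalars. At $N\ge2$ its character is
$\prod(1-z^n)$ times that of 25 vector oscillators. The scalars made from
these oscillators are counted by $1+z^2+z^3+3z^4+\dots$, so level four
contains $3-1-1=1$ scalar.

To summarize, the truncation can be carried out at all levels. But
constraints can only remove solutions, so \emph{the equations (\ref{E})
fail to reproduce level four of the string for any choice of Q-rules}. The
reason is visible in (\ref{spec}): they set every trace to zero, which is
more than the Virasoro conditions demand.

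\section{Gauge Invariant Equations}

In this section we correct the trace term. We keep the field $\Phi$ and
its Q-rule, and replace $\al_m\cdot\al_n\Phi$ by states $\Theta_{mn}$:
\begin{equation}\label{new}
L_1\Phi=0,\qquad
k_0^2\Phi-\sum g_n\ell_n\Phi+\ha\sum g_mg_n\Theta_{mn}=0 .
\end{equation}
The $\Theta_{mn}$ are linear in $\Phi$, contain no momentum, and are
defined by
\begin{equation}\label{rec}
\begin{gathered}
\Theta_{11}=2L_2\Phi,\qquad \Theta_{12}=L_3\Phi,\\
n(n+3)\,\Theta_{1,n+2}=-2nL_1\Theta_{1,n+1}-(L_1^2+2L_2)\Theta_{1n},\\
m\,\Theta_{m+1,n}=-L_1\Theta_{mn}-n\,\Theta_{m,n+1}.
\end{gathered}
\end{equation}
We will show that, for any $D$ and $q_0\neq0$, these equations are
invariant under
\begin{equation}\label{newgauge}
\delta\Phi=\sum g_n\Lambda_n,\qquad n\Lambda_{n+1}=-L_1\Lambda_n,\qquad
(L_1^2+2L_2)\Lambda_1=0 .
\end{equation}
This is $k\to\la k$, with the Q-rules and a single trace condition on the
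parameter.

For $N\le3$ nothing has changed. There $\al_3\Phi=0$ by the Q-rule, so
$\Theta_{mn}=\al_m\cdot\al_n\Phi$. The last condition in (\ref{newgauge})
is empty at level two, and at level three it is
$\vev{\la_1k_1\cdot k_1}=0$, which is (4.11) of \cite{S93}. At level four
the recursion gives
\begin{equation}
\Theta_{13}=-L_2^2\Phi,\qquad \Theta_{22}=2(L_4+L_2^2)\Phi .
\end{equation}
All the $\Theta_{mn}$ vanish when $\Phi$ is a Virasoro primary. Every
transverse primary, including the missing scalar, is now a solution at
$k_0^2=0$.

To derive the system, introduce ghosts with $\{c_m,b_n\}=\delta_{m+n}$ and
put $\gamma_n=nc_n$. Let $\cF$ be the Fock space of the nonzero modes of
$\al^M$, $b$ and $c$. Its Hermitian form is defined by
$\al_n^\dagger=\al_{-n}$, $b_n^\dagger=b_{-n}$, $c_n^\dagger=c_{-n}$. The
operators
\begin{equation}
\Lg_n=\sum_{j\in\mathbb Z\setminus\{0,n\}}:b_{n-j}\gamma_j:
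\end{equation}
form the Virasoro algebra of symplectic fermions, with central charge $-2$
\cite{K}. Let $\hat L_n=L_n+\Lg_n$. For each of $X=\al^M,b,\gamma$ we have
$[\hat L_m,X_n]=-nX_{m+n}$, with $X_0$ read as zero. A shift of the
summation index then shows that every bilinear
$\sum_{n\ne0}:X_{-n}X'_n:/n$ commutes with the $\hat L_m$. Among these
bilinears are
\begin{equation}
A^M=\sum_{n\ne0}c_{-n}\al_n^M,\qquad T=\sum nc_{-n}c_n,\qquad
\tilde T=\sum\frac1n\,b_{-n}b_n ,
\end{equation}
and the ghost number $[T,\tilde T]$. The last three generate $sp(2)$. All
of them act on the finite dimensional space of primaries
\begin{equation}
\cP_N=\{\psi\in\cF\ \text{of level }N:\ \hat L_n\psi=0
\ \text{for all }n>0\}.
\end{equation}
Put $d=k_0\cdot A$. Then $d^2=k_0^2T$ and $[d,T]=0$, so
\begin{equation}\label{Qp}
Q'=\ha c_0k_0^2+d-2Tb_0
\end{equation}
is nilpotent on $\cP_N\oplus c_0\cP_N$. It is the tensionless BRST charge
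\cite{TL} in $D+1$ dimensions, restricted to primaries.

We eliminate auxiliary fields as in \cite{SZ}. For $\Psi=\psi+c_0\chi$,
with $\psi$ and $\chi$ of ghost numbers $0$ and $-1$, the equation
$Q'\Psi=0$ reads $k_0^2\psi=2d\chi$ and $d\psi=2T\chi$. In any finite
dimensional $sp(2)$ module $T$ is a bijection from ghost number $-1$ to
$+1$. So $\chi=\ha T^{-1}d\psi$, and we are left with
$(k_0^2-dT^{-1}d)\psi=0$.

The gauge transformation is $\delta\psi=d\Lambda-2T\Lambda'$. Its second
term shifts away precisely the non-singlet part of $\psi$. The operator
$k_0^2-dT^{-1}d$ annihilates both terms. Its image is annihilated by $T$,
and so consists of singlets. Moreover $d$ forms a doublet with
$\tilde d=[\tilde T,d]=\sum_{n\ne0}b_{-n}\ell_n/n$, and on a singlet
$T^{-1}d\psi=\tilde d\psi$. The theory thus reduces to
\begin{equation}\label{min}
(k_0^2-d\tilde d)\psi=0,\qquad \delta\psi=(d\Lambda)_{\rm singlet},
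\end{equation}
where $\psi\in\cP_N$ is a singlet and $\Lambda\in\cP_N$ is the lower
member of a doublet.

Next we remove the ghosts altogether. We need the following known facts.
The states of $sp(2)$ spin $j$ and fixed ghost number in the ghost Fock
space form the irreducible Virasoro module of central charge $-2$ and
weight $\Delta_j=j(2j+1)$; see eq.~(48) of \cite{K}. This module is the
Verma module divided by the descendants of one singular vector, at
relative level $2j+1$ \cite{FF}. In terms of bras, the generators and
relations for $j=0$ and $j=\ha$ are
\begin{equation}\label{null}
\langle0|\Lg_1=0,\qquad
\langle0|\gamma_1\big((\Lg_1)^2-2\Lg_2\big)=0 .
\end{equation}

Below, a ghost bra $\langle w|$ acts on the ghost factor only, so
$\langle w|\psi$ is a state of the $\al$ oscillators. The state $\psi$ is
primary if and only if $\langle w|\Lg_n\psi=-L_n\langle w|\psi$ for all
$\langle w|$ and all $n>0$. If $\psi$ has spin $j$ and definite ghost
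number, and $\langle w_j|$ generates the bras that pair with it, this says
\begin{equation}\label{lift}
\langle w_j|\Lg_{n_1}\cdots\Lg_{n_r}\psi
=(-1)^rL_{n_r}\cdots L_{n_1}\langle w_j|\psi .
\end{equation}
Hence $\langle w_j|\psi$ determines $\psi$. Conversely, changing signs and
reversing the order respects the commutation relations. So (\ref{lift})
defines a primary $\psi$ whenever its right hand side vanishes for the
singular vector. By (\ref{null}) we obtain bijections
\begin{equation}\label{bij}
\begin{aligned}
\text{singlets }\psi\in\cP_N\ &\longleftrightarrow\
\Phi=\langle0|\psi, && L_1\Phi=0,\\
\text{doublets }\Lambda\in\cP_N\ &\longleftrightarrow\
\Lambda_1=\langle0|\gamma_1\Lambda, && (L_1^2+2L_2)\Lambda_1=0 .
\end{aligned}
\end{equation}
The Q-rule and the trace condition are thus the two singular vectors
(\ref{null}). We write $\psi[\Phi]$ for the singlet determined by $\Phi$.

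The left hand side of the equation in (\ref{min}) is itself a singlet in
$\cP_N$. It therefore vanishes if and only if its $\langle0|$ component
does. Now
\begin{equation}
\langle0|d\tilde d\psi=\sum g_n\ell_n\Phi
-\sum g_mg_n\langle0|\gamma_mb_n\psi ,
\end{equation}
so we obtain (\ref{new}) with $\Theta_{mn}=2\langle0|\gamma_mb_n\psi$.
This is symmetric in $m,n$, because the antisymmetric part of
$\gamma_mb_n$ belongs to a triplet.

It remains to check (\ref{rec}). Use $\langle0|\Lg_1=0$,
$\langle0|\Lg_2=\langle0|b_1\gamma_1$ and $\gamma_1^2=0$. The conditions
$\langle0|\hat L_2\psi=0$, $\langle0|\gamma_mb_n\hat L_1\psi=0$ and
$\langle0|\gamma_1b_n\hat L_2\psi=0$ become
\begin{equation}
\begin{gathered}
\Theta_{11}=2L_2\Phi,\qquad
L_1\Theta_{mn}+m\Theta_{m+1,n}+n\Theta_{m,n+1}=0,\\
L_2\Theta_{1n}+\Theta_{3n}+n\Theta_{1,n+2}=0 .
\end{gathered}
\end{equation}
The second of these at $m=n=1$ gives
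$\Theta_{12}=-L_1L_2\Phi=L_3\Phi$. At $m=1,2$ it gives
$2\Theta_{3n}=L_1^2\Theta_{1n}+2nL_1\Theta_{1,n+1}+n(n+1)\Theta_{1,n+2}$.
Substituting this in the third completes (\ref{rec}).

Finally, $\langle0|d\Lambda=\sum g_n\Lambda_n$ with
$\Lambda_n=\langle0|\gamma_n\Lambda$, and
$\langle0|\gamma_n\hat L_1\Lambda=0$ gives
$n\Lambda_{n+1}=-L_1\Lambda_n$. The system
(\ref{new})--(\ref{newgauge}) is therefore (\ref{min}) written without
ghosts, and in particular it is gauge invariant.

\section{Field Redefinition}

We now set $D=26$, $\al'=\ha$ and $q_0^2=2(N-1)$. Let $\cH\subset\cF$ be
the space without $\al^\theta$ oscillators, and let $\LH_n$ be $\hat L_n$
with $\al^\theta$ omitted. The BRST string field at level $N$ takes values
in $\cH_N\oplus c_0\cH_N$, built on the ground state $c_1|p\rangle$. Let
$Q$ be the usual BRST charge. We prove the following statement.

\medskip\noindent
\emph{For each $N\ge2$ there is a linear bijection $U:\cP_N\to\cH_N$ such
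that $UQ'=QU$ for every $p$. It is real and independent of $p$, preserves
the Hermitian form, and commutes with $O(25,1)$ and $sp(2)$.}
\medskip

Separating the ghost zero modes in $Q$ gives
\begin{equation}\label{Qs}
\begin{gathered}
Q=c_0\big(\ha p^2+N-1\big)+p_\mu A^\mu+d_0-2Tb_0,\\
d_0=\sum\big(c_{-n}\LH_n+\LH_{-n}c_n\big).
\end{gathered}
\end{equation}
Here we used the fact that, for nonzero modes, the cubic term
$-\ha\sum(m-n):c_{-m}c_{-n}b_{m+n}:$ equals
$\sum_{m\ne0}:c_{-m}\Lg_m:$. Comparing with (\ref{Qp}), we need $U$ to
commute with $A^\mu$ and $T$ and to satisfy
\begin{equation}\label{goal}
U\,q_0A^\theta=d_0\,U .
\end{equation}

We first count states. The $\hat L_n$ have central charge 25. For central
charge greater than one, Verma modules of positive weight are irreducible
and positive definite. So is the vacuum module, whose character is
$\prod_{n\ge2}(1-z^n)^{-1}$ \cite{KR}. The vacuum therefore generates a
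nondegenerate submodule of $\cF$. The lowest level of its orthogonal
complement consists of primaries, and the form is nondegenerate on them.
They generate a nondegenerate sum of Verma modules, which we split off in
turn. Continuing level by level, we find that the form is nondegenerate on
each $\cP_N$ and that
\begin{equation}
{\rm ch}\,\cF=\prod(1-z^n)^{-1}\Big(1-z+\sum_{N\ge1}z^N\dim\cP_N\Big).
\end{equation}
Since also ${\rm ch}\,\cF=\prod(1-z^n)^{-1}\,{\rm ch}\,\cH$, it follows
that
\begin{equation}\label{dim}
\dim\cP_N=\dim\cH_N\qquad(N\ge2).
\end{equation}

To construct $U$, adjoin to $\cF$ a timelike boson, with
$[\al^\tau_m,\al^\tau_n]=-m\delta_{m+n}$ and fixed zero mode
$\al_0^\tau=q_0$. The total central charge is now $25+1=26$. Treat this
whole system, including $b$ and $c$, as matter, and introduce a second
pair of ghosts $B,C$ for it. Its BRST charge is nilpotent and decomposes
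as in (\ref{Qs}). Let $\cK$ be the space of total level $N$ built from all
the nonzero modes. On $\cK$ the coefficient of $C_0$ is
$-\ha q_0^2+N-1=0$. The part $\Omega$ of the charge that is free of ghost
zero modes therefore obeys $\Omega^2=0$ on $\cK$. This is the step that
requires the critical dimension and the string value of the mass.

Put $a_n^+=\ha(\al_n^\theta+\al_n^\tau)$ and
$a_n^-=\al_n^\theta-\al_n^\tau$ for $n\ne0$, so that
$[a^+_m,a^-_n]=m\delta_{m+n}$ and $[a^\pm_m,a^\pm_n]=0$. Give $a_n^\pm$
degree $\pm1$ and all other oscillators degree zero. Then
$\Omega=\Omega_1+\Omega_0+\Omega_{-1}$, with
\begin{equation}
\begin{gathered}
\Omega_1=-q_0\sum_{n\ne0}C_{-n}a_n^+,\qquad
\Omega_{-1}=\frac{q_0}2\sum_{n\ne0}C_{-n}a_n^-,\\
\Omega_0=\sum_{n\ne0}:C_{-n}\Big(\LH_n
+\sum_{j\ne0,n}a^+_{n-j}a^-_j+L_n^{BC}\Big):\,,
\end{gathered}
\end{equation}
where $L^{BC}_n$ is $\Lg_n$ written for the new ghosts. Let $N'$ be the
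level carried by $a^\pm$, $B$ and $C$. The subspace $N'=0$ is $\cH_N$; let
$\iota$ be its inclusion and $\pi$ the projection onto it. For
$R=\sum_{n\ne0}B_na^-_{-n}$ one finds $R^2=0$ and
$\{\Omega_1,R\}=-q_0N'$. Define $h=-R/(q_0N')$ for $N'>0$ and $h=0$ for
$N'=0$. Then
\begin{equation}\label{sdr}
\{\Omega_1,h\}=1-\iota\pi,\qquad
h^2=h\iota=\pi h=\Omega_1\iota=\pi\Omega_1=0 .
\end{equation}

Let $V=\Omega_0+\Omega_{-1}$. The operators $hV$ and $Vh$ lower the
degree, so they are nilpotent on the finite dimensional space $\cK$. Under
these conditions the homological perturbation lemma \cite{Cr} states that
\begin{equation}
\iota'=(1+hV)^{-1}\iota,\qquad \pi'=\pi(1+Vh)^{-1},\qquad
h'=h(1+Vh)^{-1}
\end{equation}
satisfy $\pi'\iota'=1$ and $\{\Omega,h'\}=1-\iota'\pi'$, and that $\iota'$
and $\pi'$ intertwine $\Omega$ with $\pi V\iota'$. The last operator
vanishes, since it raises the $(B,C)$ ghost number and $\cH_N$ contains no
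$B$ or $C$. Thus $\Omega\iota'=0$ and $\pi'\Omega=0$.

A primary $\psi\in\cP_N$, viewed as an element of $\cK$, obeys
$\Omega\psi=0$. We define
\begin{equation}\label{U}
U\psi=\pi'\psi=\pi\sum_{r\ge0}(-Vh)^r\psi .
\end{equation}
The sum is finite, real and independent of $p$. The operators $A^\mu$,
$T$, $\tilde T$ and the Lorentz transformations commute with $Vh$ and
$\pi$, and hence with $U$. We also have
\begin{equation}\label{exact}
\psi=\iota'U\psi+\Omega h'\psi .
\end{equation}

We can now prove (\ref{goal}). The operator $A^\theta$ commutes with the
$\hat L_n$, so it anticommutes with $\Omega$. By (\ref{exact}),
$UA^\theta=(\pi'A^\theta\iota')U$. Since $\al^\theta=a^++\ha a^-$,
$A^\theta$ is the sum of $A_1=\sum_{n\ne0}c_{-n}a^+_n$, of degree $1$, and
a term of degree $-1$. Only terms of total degree zero survive between
$\pi$ and $\iota$, which leaves
\begin{equation}\label{two}
\pi'A^\theta\iota'=-\pi A_1h\Omega_0\iota-\pi\Omega_0hA_1\iota .
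\end{equation}
For $\phi\in\cH_N$ we have $\Omega_0\phi=\sum C_{-n}\LH_n\phi$ and
$A_1\phi=\sum a^+_{-n}c_n\phi$. Therefore
\begin{equation}
h\Omega_0\phi=-\frac1{q_0}\sum\frac1n\,a^-_{-n}\LH_n\phi,\qquad
hA_1\phi=-\frac1{q_0}\sum B_{-n}c_n\phi .
\end{equation}
In the first expression $\pi A_1$ replaces $a^-_{-n}$ by $nc_{-n}$. In the
second $\pi\Omega_0$ replaces $B_{-n}$ by $\LH_{-n}$. So (\ref{two})
equals $d_0/q_0$, as required.

It remains to show that $U$ is a bijection. The form on $\cK$ pairs only
states of opposite degree, and $\iota'\phi-\phi$ has only components of
negative degree. Hence $\iota'$ preserves the form. Since $\Omega$ is
Hermitian, the last term in (\ref{exact}) is orthogonal to all
$\Omega$-closed states. It follows that
$\vev{U\psi,U\psi'}=\vev{\psi,\psi'}$. The form on $\cP_N$ is
nondegenerate, so $U$ is injective, and by (\ref{dim}) it is bijective.
This completes the proof.

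As an illustration, take level two, where $q_0=\sqrt2$. The formula
(\ref{U}) leaves states without $\al^\theta$ unchanged and sends
\begin{equation}
\al_{-1}^\theta\al_{-1}^\mu|0\rangle\to
\frac1{\sqrt2}\,\al^\mu_{-2}|0\rangle,\qquad
(\al_{-1}^\theta)^2|0\rangle\to\ha\LH_{-2}|0\rangle .
\end{equation}
The primary $[(\al^\theta_{-1})^2-\frac1{12}\LH_{-2}]|0\rangle$ goes to
$\frac5{12}\LH_{-2}|0\rangle$, and both have squared norm $25/12$. The
$\LH_{-2}$ term shifts the tensor field by $\eta^{\mu\nu}$ times a scalar.
This accounts for the extra $\eta^{\mu\nu}$ term in the BRST gauge
transformation that was noted in \cite{S93}.

To summarize, $\Phi\mapsto U\psi[\Phi]$ is an invertible map, without
derivatives, from the truncated loop field to the singlet string field of
\cite{SZ}. It takes (\ref{new}) and (\ref{newgauge}) to the BRST equations
and gauge transformations. It takes the action
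\begin{equation}
S[\Phi]=\ha\int d^{26}p\;
\big\langle\psi[\Phi],(k_0^2-d\tilde d)\,\psi[\Phi]\big\rangle
\end{equation}
to the free BRST action with $\chi$ eliminated. Since $UQ'=QU$ at every
ghost number, the gauge transformations of the gauge parameters correspond
as well.

\section{Closed String}

For closed strings there are two series $k(s)$ and $\bar k(\bar s)$ with a
common $k_0$. Define $v$ and $\bar v$ by (\ref{v}), using $q$ and $\bar q$
respectively. Let $I,J$ run over the positive modes of both kinds.

At the end of Sec.~V of \cite{S93} it was suggested that the closed string
could also be treated by dimensional reduction. If the Liouville
dependence (5.9) of that paper is used in this way, the only new term in
(\ref{E}) is $\sum k_m\cdot\bar k_n\,\delta_m\bar\delta_nf$. This is the
cross term in the expansion of $f(k/(1+\rho),\bar k/(1+\bar\rho))$. The
argument of Sec.~2 again gives (\ref{Lab}), now summed over $I,J$. By
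Sec.~3 there are then no massive scalars. The first massive level of the
closed string is the product of two spin two representations, and contains
a scalar. So this direct extension fails already there.

The correct equations follow from Sec.~5. Take $\al'=2$ and levels
$(N,N)$ with $N\ge2$, so that again $q_0^2=2(N-1)$. The map $U\otimes U$
takes $\cP_N\otimes\cP_N$ isometrically onto $\cH_N\otimes\cH_N$ and
intertwines $Q'+\bar Q'$ with $Q+\bar Q$. It does not touch the ghost zero
modes, so it respects the condition $(b_0-\bar b_0)\Psi=0$. On such fields
$Q'+\bar Q'$ has the form (\ref{Qp}), with $c_0$, $d$ and $T$ replaced by
the sums of their left and right parts. The free closed string is
therefore equivalent to (\ref{min}), where $\psi\in\cP_N\otimes\cP_N$ is
now a singlet of the diagonal $sp(2)$.

Such a singlet has one component for each common value $j$ of the left and
right spins. Apply (\ref{lift}) on each side. The component of spin $j$
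becomes a loop field $\Phi^{(j)}$ without ghosts, of levels
$(N-\Delta_j,N-\Delta_j)$, subject to one singular vector condition on
each side. Only finitely many $j$ occur at a given level. The field
$\Phi=\Phi^{(0)}$ obeys the Q-rules $L_1\Phi=\bar L_1\Phi=0$ and
transforms by $k\to\la k$, $\bar k\to\bar\la\bar k$. The $j=0$ component
of the equation is
\begin{equation}
k_0^2\Phi-\sum_Ig_I\ell_I\Phi+\ha\sum_{I,J}g_Ig_J\Theta_{IJ}=0,\qquad
\Theta_{IJ}=2\langle0|\gamma_Ib_J\psi .
\end{equation}
The purely left and purely right $\Theta$'s are given by (\ref{rec}). For
the mixed ones, normalize $\Phi^{(1/2)}=\Theta_{1\bar1}$. The left and
right $\hat L_1$ conditions then give
\begin{equation}
\Theta_{m\bar n}=\frac{(-L_1)^{m-1}(-\bar L_1)^{n-1}}{(m-1)!\,(n-1)!}\,
\Phi^{(1/2)} .
\end{equation}
Thus the mixed trace is replaced by an independent field. This generalizes
what happens in the massless equation (5.16) of \cite{S93}, where the
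scalar $\vev{q_1\bar q_1}$ makes the corresponding term independent of the
trace of the graviton.

\section{Conclusion}

The question of equivalence raised in \cite{S93} has a two-part answer.
For the open string, the truncated loop field and the rescaling law agree
with the BRST theory at every level. The trace terms obtained by varying
the Liouville mode agree with it up to level three and give the wrong
spectrum at level four. With the corrections (\ref{rec}) and
(\ref{newgauge}), the two free theories are related by an explicit
algebraic field redefinition in 26 dimensions. The same map shows that
each massive level of the open or closed string is the dimensional
reduction of the tensionless theory in 27 dimensions, restricted to
Virasoro primaries.

Two questions remain. We obtained $\Theta_{mn}$ algebraically, and have
not derived it by varying the Liouville mode in a modified loop variable.
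We have also considered only free fields. The interacting equations of
\cite{S12,S15} have (\ref{E}) as their linear part for the open string,
and it remains to be seen how they should be changed from level four on.

\end{document}
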